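\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Vm}{\mathcal{V}_\mu}

\begin{document}
\title{A Short Proof of Boundary Superconductivity on Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roos and Seiringer showed that at weak coupling a flat Dirichlet or Neumann
boundary raises the BCS critical temperature in dimensions one and two, and in
dimension three under an explicit integral condition on the interaction.
We give a short, self-contained proof of this theorem under the same assumptions.
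An elementary comparison of the integrals of a radial function over parallel
lines reduces the low temperature analysis to Fatou's lemma.
\end{abstract}

\section{Introduction and Results}
We consider a Bardeen--Cooper--Schrieffer (BCS) superconductor filling the
half-space $\Omega_1=(0,\infty)\times\R^{d-1}$, $d\in\{1,2,3\}$, and ask whether
its critical temperature exceeds that of a sample filling $\Omega_0=\R^d$.
Such an increase was predicted in \cite{SB} and established for a contact
interaction on the half-line in \cite{HRS}.
The theorem for general interactions is due to Roos and Seiringer \cite{RS}.
Later work treats corners \cite{RS2} and upper bounds \cite{R}.
Our purpose is to give a simpler proof of the theorem of \cite{RS}.

Fix a chemical potential $\mu>0$ and a real interaction $V$.
For a temperature $T>0$ and a coupling constant $\lambda>0$ let
\begin{equation}
H_T^\Omega=K_T^\Omega-\lambda V(x-y),\qquad
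K_T^\Omega=\frac{-\Delta_x-\Delta_y-2\mu}
{\tanh\frac{-\Delta_x-\mu}{2T}+\tanh\frac{-\Delta_y-\mu}{2T}},
\end{equation}
act on the functions in $L^2(\Omega\times\Omega)$ that are symmetric under
$x\leftrightarrow y$.
On $\Omega_1$ the Laplacian carries Dirichlet or Neumann boundary conditions.
Throughout, upper signs refer to the Dirichlet and lower signs to the Neumann case.
Negative spectrum of $H_T^\Omega$ signals an instability of the normal state
\cite{FHL}, and one sets
\begin{equation}
T_c^\Omega(\lambda)=\inf\{T>0 : \inf\sigma(H_T^\Omega)\geq0\}.
\end{equation}

We use the convention $\widehat f(p)=(2\pi)^{-d}\int f(x)e^{-ip\cdot x}\dd x$,
so that $\|f\|_\infty\leq\|\widehat f\|_1$.
Let $\nu$ be the uniform probability measure on the Fermi sphere $\{p^2=\mu\}$.
Define an operator $\Vm$ on $L^2(\nu)$ and a function $j$ on $\R^d$ by
\begin{equation}
(\Vm g)(p)=\int\widehat V(p-p')g(p')\dd\nu(p'),\qquad
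j(x)=\int e^{ip\cdot x}\dd\nu(p).
\end{equation}
For $d=1,2,3$, respectively, $j(x)$ equals $\cos(\sqrt\mu x)$,
$J_0(\sqrt\mu|x|)$ and $\sin(\sqrt\mu|x|)/(\sqrt\mu|x|)$.

\begin{asptn}\label{as}
The interaction has the following properties.
\begin{enumerate}[(i)]
\item $V\in L^1\cap L^\gamma(\R^d)$, with $\gamma=1$ if $d=1$ and some
$\gamma>d/2$ if $d\in\{2,3\}$.
\item $V$ is radial.
\item $|\cdot|V\in L^1(\R^d)$.
\item $\int V>0$.
\item The top $e_\mu$ of the spectrum of $\Vm$ is a simple eigenvalue with an
even eigenfunction.
\end{enumerate}
\end{asptn}

\begin{rem}\label{rem:as}
By interpolation we may take $\gamma\leq2$.
The eigenfunction in (v) is constant.
For $d=1$ this is what evenness means.
For $d\geq2$ it can be chosen real, so each rotation multiplies it by $\pm1$, and
the sign is $+$ because $SO(d)$ is connected.
Hence $e_\mu=(2\pi)^{-d}\int Vj^2$.
Moreover $e_\mu>0$, since the kernel of $\Vm$ is continuous and equals
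$\widehat V(0)>0$ on the diagonal.
\end{rem}

Write $r=(r_1,\tilde r)\in\R\times\R^{d-1}$. For $d=3$ put
\begin{equation}\label{m}
m^{D/N}(r;\mu)=\int_\R\Big[j(z_1,\tilde r)^2-
\big(j(z_1,\tilde r)\mp j(r)\big)^2\chi_{|z_1|<|r_1|}\Big]\dd z_1
\mp\frac{\pi}{\sqrt\mu}\,j(r)^2 .
\end{equation}
Our $\Vm$ and $m^{D/N}$ differ from their counterparts in \cite{RS} only by
positive constant factors. The following is therefore exactly
\cite[Theorem 1.3]{RS}.

\begin{thm}\label{thm1}
Suppose that Assumption~\ref{as} holds and, if $d=3$, that
\begin{equation}\label{cond}
\int_{\R^3}V(r)\,m^{D/N}(r;\mu)\dd r>0
\end{equation}
for the chosen boundary condition.
Then there exists $\lambda_1>0$ such that
$T_c^{\Omega_1}(\lambda)>T_c^{\Omega_0}(\lambda)$ whenever $0<\lambda<\lambda_1$.
\end{thm}

We also give a short proof of the criterion for \eqref{cond} found in
\cite[Theorem 1.4]{RS}.

\begin{thm}\label{thm2}
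Let $d=3$ and suppose that Assumption~\ref{as}(i)--(iv) holds.
In the Dirichlet case suppose also that $|\cdot|^2V\in L^1$ and
$\int|r|^2V(r)\dd r>0$. Then \eqref{cond} holds for all sufficiently small $\mu>0$.
\end{thm}

The vanishing of the relative temperature shift as $\lambda\to0$,
\cite[Theorem 1.7]{RS}, is a separate result which we do not discuss.

As in \cite{RS}, we take a ground state $\Phi$ of the bulk problem, cut it off
slowly in the center of mass variable and (anti)symmetrize it across the boundary.
This trial state, its limiting energy \eqref{S} and the inequality in
Lemma~\ref{lem:K}(ii) come from \cite{RS}.
Comparing critical couplings at fixed temperature is the approach of \cite{HRS}.
The role of $\Vm$ at weak coupling, and the separation of the Fermi sphere from
the remaining momenta, go back to \cite{FHNS,HS,HLR}.

The proof in \cite{RS} expands Birman--Schwinger operators to obtain a rate of
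convergence for $\Phi$. It then determines the size of the main term in the energy
through upper and lower bounds on singular momentum integrals, separately in each
dimension. Neither step is needed here.
We show that the main term equals $(\int V)\int_\R\Phi(t,0)^2\dd t$, up to a
remainder that is continuous under bounded pointwise convergence.
Fatou's lemma then applies in all dimensions, even if $V$ changes sign.
This turns the explanation in \cite[Remark 1.6]{RS}, that $j$ is not square
integrable along lines for $d\leq2$, into a proof.
It also means that pointwise convergence of $\Phi$ suffices, and this follows from
compactness. Finally, we use a cutoff with compactly supported Fourier transform,
whose cost is controlled by a single $L^2$ estimate.

Section~\ref{sec:pre} collects properties of the kinetic energy, and
Section~\ref{sec:gs} deals with the bulk ground state.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:pf}
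and~\ref{sec:3d}, respectively.

\section{Preliminaries}\label{sec:pre}
Assumption~\ref{as} is in force in Sections~\ref{sec:pre}--\ref{sec:pf}.
We use two textbook consequences of (i) \cite[Sections 11.3 and 11.4]{LL}:
$|V|$ is infinitesimally form bounded with respect to $-\Delta$, and
$\int V|\phi_n|^2\to\int V|\phi|^2$ whenever $\phi_n\to\phi$ weakly in $H^1(\R^d)$.

Let $r=x-y$ and $z=x+y$, with conjugate momenta $p$ and $q$. Put
\[
a=\frac{(p+q)^2-\mu}{2T},\quad b=\frac{(p-q)^2-\mu}{2T},\quad
s=a+b=\frac{p^2+q^2-\mu}{T},\quad t=a-b=\frac{2p\cdot q}{T}.
\]
Then $K_T^{\Omega_0}$ is the Fourier multiplier with the smooth symbol
\begin{equation}\label{K}
K_T(p,q)=2T\,\frac{a+b}{\tanh a+\tanh b}
=Ts\coth s+T\,\frac{s\cosh t}{\sinh s}.
\end{equation}
At zero total momentum this becomes
\begin{equation}\label{k}
k_T(p):=K_T(p,0)=\frac{p^2-\mu}{\tanh\frac{p^2-\mu}{2T}}\geq|p^2-\mu| .
\end{equation}
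We write $K_T$ and $k_T$ also for the corresponding operators on $L^2(\R^{2d})$
and $L^2(\R^d)$.

\begin{lemma}\label{lem:K}
The symbol $K_T$ has the following properties.
\begin{enumerate}[(i)]
\item $K_T(p,q)/(1+p^2+q^2)$ is bounded above and below by positive constants,
locally uniformly in $T>0$.
\item $K_T(p,q)\geq\frac12\big(k_T(p+q)+k_T(p-q)\big)$.
\item $|K_T(p,q)-k_T(p)|\leq C_T\,q^2$ for all $p$ and all $|q|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|t|\leq|s|+\mu/T$, we have
$Ts\coth s\leq K_T\leq(1+e^{\mu/T})Ts\coth s$, and $s\coth s$ is comparable to
$1+|s|$.

(ii) With $F(a)=a/\tanh a$,
\[
\frac{a+b}{\tanh a+\tanh b}-\frac{F(a)+F(b)}2
=\frac{(F(a)-F(b))(\tanh^2a-\tanh^2b)}{2(\tanh a+\tanh b)^2}\geq0,
\]
because $F$ and $\tanh^2$ are even and increase on $[0,\infty)$.
The case $a=-b$ follows by continuity.

(iii) As $K_T$ is even in $q$, it suffices to bound its second $q$-derivatives for
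$|q|\leq1$. For the term $Ts\coth s$ in \eqref{K}, note that the first two
derivatives of $s\coth s$ are bounded.
The second $q$-derivatives of the other term are at most a polynomial in $|p|$
times $e^{(2|p|-p^2)/T}$.
\end{proof}

By (i), $H_T^\Omega$ is defined as a quadratic form on the symmetric functions in
$H^1(\Omega\times\Omega)$, or in $H^1_0(\Omega\times\Omega)$ in the Dirichlet case.
The critical coupling of the bulk problem at zero total momentum is
\begin{equation}\label{lambda}
\lambda_T=\inf\Big\{\langle\phi,k_T\phi\rangle :
\phi\in H^1(\R^d),\ \int V|\phi|^2=1\Big\}.
\end{equation}

\begin{lemma}\label{lem:lambda}
The function $T\mapsto\lambda_T$ is positive, finite, nondecreasing and continuous.
The equation
\begin{equation}\label{eq}
k_T\Phi=\lambda_TV\Phi
\end{equation}
has a real solution $0\neq\Phi\in H^1(\R^d)$.
For $\lambda=\lambda_T$ we have $H_T^{\Omega_0}\geq0$.
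\end{lemma}

\begin{proof}
The constraint in \eqref{lambda} can be met because $\int V>0$, and it is preserved
under weak limits in $H^1$. By Lemma~\ref{lem:K}(i) the infimum is therefore
attained and positive. A minimizer solves \eqref{eq}, and so do its real and
imaginary parts.
Since $k_T$ increases and $k_T/T$ decreases with $T$, we have
$\lambda_T\leq\lambda_{T'}\leq(T'/T)\lambda_T$ for $T<T'$.
Finally, Lemma~\ref{lem:K}(ii) says that
$K_T^{\Omega_0}\geq\frac12(k_T(-i\nabla_x)+k_T(-i\nabla_y))$.
Applying $k_T\geq\lambda_TV$ in $x$ for fixed $y$, and in $y$ for fixed $x$, gives
the last claim.
\end{proof}

\section{Ground State of $k_T-\lambda_TV$}\label{sec:gs}

\begin{lemma}\label{lem:gs}
We have $\lambda_T\to0$ as $T\to0$. For all small $T$, equation \eqref{eq} has a
real radial solution $\Phi_T\in H^1\cap L^1(\R^d)$ such that, with $C$ independent
of $T$,
\begin{enumerate}[(i)]
\item $\|\Phi_T\|_\infty\leq\|\widehat\Phi_T\|_1\leq1$,
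\item $|\widehat\Phi_T(p)|\leq C\lambda_T/|p^2-\mu|$ and
$\int_{p^2\geq2\mu}|\widehat\Phi_T|\leq C\lambda_T$,
\item $\Phi_T\to j$ pointwise as $T\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Upper bound on $\lambda_T$:}
Let $M_T=\int_{p^2<2\mu}k_T^{-1}\dd p$ and
$\mathrm{d}\nu_T=(M_Tk_T)^{-1}\chi_{p^2<2\mu}\dd p$.
As $T\to0$, $k_T$ decreases to $|p^2-\mu|$, so $M_T\to\infty$.
The probability measures $\nu_T$ are radial and, by \eqref{k}, have mass
$O(1/M_T)$ outside any neighborhood of the Fermi sphere.
Hence $\nu_T\to\nu$ weakly.
The function $\phi_T(x)=\int e^{ip\cdot x}\dd\nu_T(p)$ thus satisfies
$|\phi_T|\leq1$ and $\phi_T\to j$ pointwise, so that
$\int V|\phi_T|^2\to(2\pi)^de_\mu>0$.
Since $\langle\phi_T,k_T\phi_T\rangle=(2\pi)^d/M_T$, we obtain
\begin{equation}\label{upper}
\limsup_{T\to0}\lambda_TM_T\leq1/e_\mu .
\end{equation}
In particular $\lambda_T\to0$.

{\bf Large momenta:}
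Let $\Phi_T\neq0$ be a real $H^1$ solution of \eqref{eq}, not yet assumed radial.
Let $Q$ project onto the momenta $p^2\geq2\mu$, and put $A=\lambda_TQk_T^{-1}V$.
Then $Q\Phi_T=A\Phi_T$.
For $p^2\geq2\mu$ we have $k_T\geq c(1+p^2)$ uniformly in $T$.
As $V:H^1\to H^{-1}$ is bounded, $A$ has norm $O(\lambda_T)$ on $H^1$.
With $1/\gamma+1/\gamma'=1$, the H\"older and Hausdorff--Young inequalities also give
\begin{equation}\label{A}
\|\widehat{Af}\|_1
\leq C\lambda_T\|(1+|\cdot|^2)^{-1}\|_\gamma\|\widehat{Vf}\|_{\gamma'}
\leq C'\lambda_T\|V\|_\gamma\|\widehat f\|_1 .
\end{equation}
For small $T$, therefore, $\Phi_T=\sum_{n\geq0}A^n(1-Q)\Phi_T$ in $H^1$.
The Fourier transform of $(1-Q)\Phi_T$ is integrable, so by \eqref{A} the series
converges in the norm $\|\widehat f\|_1$ as well.
We may thus normalize $\Phi_T$ by $\|\widehat\Phi_T\|_1=1$ and $\Phi_T(0)\geq0$,
which gives (i).
The functions $g_T=\widehat{V\Phi_T}$ are then bounded and Lipschitz, uniformly in
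$T$, because $(1+|\cdot|)V\in L^1$.
Now (ii) follows from $\widehat\Phi_T=\lambda_Tg_T/k_T$, and from
$Q\Phi_T=A\Phi_T$ together with \eqref{A}.

{\bf Convergence:}
On the ball $p^2<2\mu$ we have $\widehat\Phi_T\dd p=\lambda_TM_T\,g_T\dd\nu_T$.
By \eqref{upper} and the Arzel\`a--Ascoli theorem, every sequence $T\to0$ has a
subsequence along which $\lambda_TM_T\to\kappa\leq1/e_\mu$ and $g_T\to g$ locally
uniformly. By (ii), momenta outside the ball do not contribute in the limit. Hence
\[
1=\|\widehat\Phi_T\|_1\to\kappa\int|g|\dd\nu,\qquad
\Phi_T(x)\to\kappa\int e^{ip\cdot x}g(p)\dd\nu(p).
\]
The first relation shows that $\kappa>0$ and that $g\neq0$ in $L^2(\nu)$.
Inserting the second into $g_T=\widehat{V\Phi_T}$ yields $g=\kappa\Vm g$ on the
Fermi sphere, by dominated convergence.
So $1/\kappa$ is an eigenvalue of $\Vm$, and it is at least $e_\mu$.
By Remark~\ref{rem:as}, $\kappa g$ is a constant $c_0$ on the Fermi sphere.
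Thus $\Phi_T\to c_0j$ with $|c_0|=1$, and $\Phi_T(0)\geq0$ forces $c_0=1$.
The limit does not depend on the subsequence, which proves (iii).

{\bf Symmetry and integrability:}
Replace $\Phi_T$ by its average over the orthogonal group.
This preserves \eqref{eq}, (i) and (ii), and by dominated convergence also (iii).
For fixed $T$, the function $1/k_T$ and its first two derivatives are
$O((1+p^2)^{-1})$, so $1/k_T\in H^2(\R^d)$.
The operator $k_T^{-1}$ is therefore convolution with a function $G$ satisfying
$(1+|\cdot|^2)G\in L^2$. Since $d\leq3$, this implies $G\in L^1$, and hence
$\Phi_T=\lambda_T\,G*(V\Phi_T)\in L^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:pf}
For a radial function $f$ on $\R^d$ and $t\in\R$, let $f(t)$ denote its value at
distance $|t|$ from the origin. If $d=1$, the variable $\tilde r$ is absent and we
set $|\tilde r|=0$.

\begin{lemma}\label{lem:lines}
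For $\rho\geq0$ and $t>0$ let
$w_\rho(t)=2t(t^2-\rho^2)^{-1/2}\chi_{t>\rho}-2$.
Then $\int_0^\infty|w_\rho|=4\rho$, and
\begin{equation}\label{lines}
\int_\R f(z_1,\tilde r)\dd z_1
=\int_\R f(t)\dd t+\int_0^\infty w_{|\tilde r|}(t)f(t)\dd t
\end{equation}
for every bounded continuous radial $f$ with $\int_\R|f(t)|\dd t<\infty$.
\end{lemma}

\begin{proof}
For \eqref{lines} substitute $t=(z_1^2+\tilde r^2)^{1/2}$.
On $(0,\rho)$ we have $w_\rho=-2$. On $(\rho,\infty)$ the function $w_\rho$ is
nonnegative, with integral $2\big[\sqrt{t^2-\rho^2}-t\big]_\rho^\infty=2\rho$.
\end{proof}

Since $\Phi_T$ is radial, bounded and in $L^1(\R^d)$, the lemma applies to
$|\Phi_T|$ and gives $\int|\Phi_T(z_1,\tilde r)|\dd z_1\leq C_T+4|r|$.
By Assumption~\ref{as}(iii), therefore,
\begin{equation}\label{dom}
\int_{\R^{d+1}}|V(r)|\big(|\Phi_T(z_1,\tilde r)|+\chi_{|z_1|<|r_1|}\big)
\dd z_1\dd r<\infty .
\end{equation}
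In particular, each term in
\begin{multline}\label{S}
S_T=\int_{\R^{d+1}}V(r)\Big[\Phi_T(z_1,\tilde r)^2
\mp\Phi_T(r)\Phi_T(z_1,\tilde r)\\
-\big(\Phi_T(z_1,\tilde r)\mp\Phi_T(r)\big)^2\chi_{|z_1|<|r_1|}\Big]\dd z_1\dd r
\end{multline}
is absolutely integrable.
The theorem rests on two facts about $S_T$, proved in
Sections~\ref{sec:trial} and~\ref{sec:limit}.

\begin{lemma}\label{lem:trial}
If $S_T>0$, then $\inf\sigma(H_T^{\Omega_1})<0$ for $\lambda=\lambda_T$.
\end{lemma}

\begin{lemma}\label{lem:limit}
For $d\in\{1,2\}$ we have $S_T\to+\infty$ as $T\to0$. For $d=3$,
\[
\liminf_{T\to0}S_T\geq\int_{\R^3}V(r)\,m^{D/N}(r;\mu)\dd r .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem:limit} and \eqref{cond} there is a $T_0>0$ with $S_T>0$ for all
$T\leq T_0$. Let $0<\lambda<\lambda_1:=\lambda_{T_0}$.
Since $\lambda_T$ is continuous and tends to zero as $T\to0$, we have
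$\lambda=\lambda_{T_*}$ for some $T_*\in(0,T_0)$.
Lemma~\ref{lem:lambda} gives $T_c^{\Omega_0}(\lambda)\leq T_*$.

For each $T\leq T_*$, Lemma~\ref{lem:trial} provides a state $\psi$ on the
half-space with
$0\leq\langle\psi,K_T^{\Omega_1}\psi\rangle<\lambda_T\langle\psi,V\psi\rangle$.
As $\lambda_T\leq\lambda$, it has negative energy at coupling $\lambda$ too.
The energy of a fixed state is continuous in $T$, by Lemma~\ref{lem:K}(i) and
dominated convergence.
The state obtained for $T_*$ thus has negative energy also at temperatures slightly
above $T_*$. Hence $T_c^{\Omega_1}(\lambda)>T_*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trial}}\label{sec:trial}
Fix $T$ and let $\lambda=\lambda_T$.
We work in the variables $(r,z)$ and drop the constant Jacobian.
The exchange $x\leftrightarrow y$ reads $r\to-r$, the reflection $y_1\to-y_1$ reads
$r_1\leftrightarrow z_1$, and $\Omega_1\times\Omega_1=\{z_1>|r_1|\}$.
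Choose a real radial Schwartz function $\eta$ on $\R^d$ with $\eta(0)=1$ and with
$\widehat\eta$ supported in the unit ball. For $0<\eps<1$ set
\[
u(r,z)=\Phi_T(r)\,\eta(\eps z),\qquad
u^*(r,z)=\Phi_T(z_1,\tilde r)\,\eta(\eps r_1,\eps\tilde z),\qquad
\psi=u\mp u^* .
\]
Thus $u^*$ is the mirror image of $u$ under $y_1\to-y_1$.
The function $\psi\in H^1(\R^{2d})$ is symmetric under $x\leftrightarrow y$, and it
is odd (Dirichlet) or even (Neumann) in $y_1$, hence also in $x_1$.
Its restriction to $\Omega_1\times\Omega_1$ therefore lies in the form domain of
$H_T^{\Omega_1}$. We denote the energy of this restriction by $E_\eps$.

Odd or even extension identifies the Dirichlet or Neumann Laplacian with the
Laplacian on $\R^d$ restricted to odd or even functions.
So the kinetic part of $E_\eps$ is $\frac14\langle\psi,K_T\psi\rangle$.
This equals $\frac12\langle\psi,K_Tu\rangle$, because $K_T$ commutes with the
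reflection. As $\psi$ is even in $z_1$, we get
\begin{equation}\label{E}
2E_\eps=\langle\psi,K_Tu\rangle
-\lambda\int_{|z_1|>|r_1|}V(r)\,\psi^2\dd r\dd z .
\end{equation}

The Fourier transform of $u$ is supported in $|q|\leq\eps$.
By \eqref{eq} and Lemma~\ref{lem:K}(iii),
\[
\|K_Tu-\lambda V(r)u\|_2=\|(K_T-k_T(-i\nabla_r))u\|_2\leq C_T\,\eps^2\|u\|_2 .
\]
Since $\|\psi\|_2\leq2\|u\|_2=O(\eps^{-d/2})$, it follows that
$\langle\psi,K_Tu\rangle=\lambda\int V(r)\psi u+O(\eps^{2-d})$.
We insert this into \eqref{E} and use $\psi^2-\psi u=(u^*)^2\mp uu^*$ to obtain
\[
2E_\eps=-\lambda\int_{\R^{2d}}V(r)\Big[(u^*)^2\mp uu^*
-(u^*\mp u)^2\chi_{|z_1|<|r_1|}\Big]\dd r\dd z+O(\eps^{2-d}).
\]
Now multiply by $\eps^{d-1}$ and substitute $\tilde z\to\tilde z/\eps$.
The new integrand is bounded by a constant times $(1+|\tilde z|)^{-2d}$ times the
integrand of \eqref{dom}. By dominated convergence,
\[
\lim_{\eps\to0}2\eps^{d-1}E_\eps
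=-\lambda S_T\int_{\R^{d-1}}\eta(0,\tilde z)^2\dd\tilde z,
\]
where the last integral is to be read as $1$ if $d=1$.
Hence $E_\eps<0$ for small $\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:limit}}\label{sec:limit}
Applying \eqref{lines} to $f=\Phi_T^2$, we split
\begin{equation}\label{split}
S_T=\Big(\int V\Big)\int_\R\Phi_T(t)^2\dd t+R(\Phi_T)\mp X_T,
\end{equation}
where
\begin{align*}
R(f)&=\int_{\R^d}V(r)\bigg[\int_0^\infty w_{|\tilde r|}(t)f(t)^2\dd t
-\int_{|z_1|<|r_1|}\big(f(z_1,\tilde r)\mp f(r)\big)^2\dd z_1\bigg]\dd r,\\
X_T&=\int_{\R^{d+1}}V(r)\Phi_T(r)\Phi_T(z_1,\tilde r)\dd z_1\dd r .
\end{align*}

{\bf First term:}
By Lemma~\ref{lem:gs}(iii) and Fatou's lemma,
$\liminf_{T\to0}\int_\R\Phi_T(t)^2\dd t\geq\int_\R j(t)^2\dd t$.
The right side is infinite for $d=1,2$, since neither $\cos t$ nor
$J_0(t)=(2/\pi t)^{1/2}\cos(t-\pi/4)+O(t^{-3/2})$ is square integrable at infinity.

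{\bf Second term:}
We have $|\Phi_T|\leq1$, $\int|w_{|\tilde r|}|\leq4|r|$ and $|\cdot|V\in L^1$.
Dominated convergence gives $R(\Phi_T)\to R(j)$, which is finite.

{\bf Third term:}
Let again $g_T=\widehat{V\Phi_T}$, which is radial and uniformly bounded.
For $d=1$, $X_T=(2\pi)^2g_T(0)\widehat\Phi_T(0)=O(\lambda_T)$ by
Lemma~\ref{lem:gs}(ii). Let $d\geq2$.
The function $\widehat\Phi_T$ is radial, bounded and integrable, hence also
integrable over the hyperplane $p_1=0$. By Fourier inversion,
$\int\Phi_T(z_1,\tilde r)\dd z_1
=2\pi\int\widehat\Phi_T(0,\tilde p)e^{i\tilde p\cdot\tilde r}\dd\tilde p$
for almost every $\tilde r$. Passing to polar coordinates, we find
\[
X_T=(2\pi)^{d+1}\int_{\R^{d-1}}(\widehat\Phi_Tg_T)(0,\tilde p)\dd\tilde p
=c_d\,(2\pi)^d\int_{\R^d}\frac{\widehat\Phi_T(p)g_T(p)}{|p|}\dd p,
\qquad c_d=2\pi\frac{|\Sp^{d-2}|}{|\Sp^{d-1}|}.
\]
Replacing $1/|p|$ by $1/\sqrt\mu$ causes an error $O(\lambda_T)$, because
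Lemma~\ref{lem:gs}(ii) implies
\[
\int_{\R^d}|\widehat\Phi_T(p)|\,\Big|\frac1{|p|}-\frac1{\sqrt\mu}\Big|\dd p
\leq C\lambda_T\int_{p^2<2\mu}\frac{\mathrm{d}p}{\mu|p|}
+\frac{C\lambda_T}{\sqrt\mu}.
\]
Since $(2\pi)^d\int\widehat\Phi_Tg_T=\int V\Phi_T^2\to\int Vj^2$, we conclude that
$X_T\to c_d\,\mu^{-1/2}\int Vj^2$.

Recall that $\int V>0$. For $d=1,2$ the first term in \eqref{split} therefore tends
to $+\infty$, while the other two converge. For $d=3$ we have $c_3=\pi$ and
\[
\liminf_{T\to0}S_T\geq\Big(\int V\Big)\int_\R j(t)^2\dd t+R(j)
\mp\frac\pi{\sqrt\mu}\int Vj^2 .
\]
By \eqref{lines} with $f=j^2$, the right side equals $\int Vm^{D/N}$. \qed

\section{Small Chemical Potential in 3d}\label{sec:3d}
\begin{proof}[Proof of Theorem~\ref{thm2}]
By scaling, $m^{D/N}(r;\mu)=\mu^{-1/2}m^{D/N}(\sqrt\mu\,r;1)$, so we first take
$\mu=1$. Then
$j(z_1,\tilde r)=\frac12\int_{-1}^1e^{isz_1}J_0(|\tilde r|\sqrt{1-s^2})\dd s$,
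and Plancherel's theorem gives
\[
\int_\R j(z_1,\tilde r)^2\dd z_1
=\frac\pi2\int_{-1}^1J_0\big(|\tilde r|\sqrt{1-s^2}\big)^2\dd s
=\pi\Big(1-\frac{\tilde r^2}3\Big)+O(|r|^4).
\]
This integral never exceeds $\pi$, so $|m^{D/N}(r;1)|\leq2\pi+8|r|$ for all $r$.
As $r\to0$ we have $j(r)^2=1-r^2/3+O(|r|^4)$, and
$j(z_1,\tilde r)-j(r)=O(r^2)$ for $|z_1|<|r_1|$. Thus \eqref{m} yields
\[
m^N(r;1)=2\pi+O(|r|),\qquad m^D(r;1)=\frac\pi3r_1^2+O(|r|^4).
\]
In particular $|m^D(r;1)|\leq Cr^2$ for all $r$.
By dominated convergence and the radial symmetry of $V$, as $\mu\to0$,
\[
\sqrt\mu\int V(r)m^N(r;\mu)\dd r\to2\pi\int V,\qquad
\frac1{\sqrt\mu}\int V(r)m^D(r;\mu)\dd r\to\frac\pi9\int|r|^2V(r)\dd r .
\]
Each limit is positive under the respective hypothesis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{FHL} R.~L. Frank, C.~Hainzl and E.~Langmann.
The BCS critical temperature in a weak homogeneous magnetic field.
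\emph{J. Spectr. Theory} 9 (2019), 1005--1062.

\bibitem{FHNS} R.~L. Frank, C.~Hainzl, S.~Naboko and R.~Seiringer.
The critical temperature for the BCS equation at weak coupling.
\emph{J. Geom. Anal.} 17 (2007), 559--567.

\bibitem{HRS} C.~Hainzl, B.~Roos and R.~Seiringer.
Boundary superconductivity in the BCS model.
\emph{J. Spectr. Theory} 12 (2022), 1507--1540.

\bibitem{HS} C.~Hainzl and R.~Seiringer.
Asymptotic behavior of eigenvalues of Schr\"odinger type operators with degenerate
kinetic energy. \emph{Math. Nachr.} 283 (2010), 489--499.

\bibitem{HLR} J.~Henheik, A.~B. Lauritsen and B.~Roos.
Universality in low-dimensional BCS theory. arXiv:2301.05621.

\bibitem{LL} E.~H. Lieb and M.~Loss.
\emph{Analysis}, 2nd edition. American Mathematical Society, 2001.

\bibitem{R} B.~Roos.
Linear criterion for an upper bound on the Bardeen--Cooper--Schrieffer critical
temperature. arXiv:2407.00796.

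\bibitem{RS} B.~Roos and R.~Seiringer.
BCS critical temperature on half-spaces.
\emph{Arch. Ration. Mech. Anal.} 249 (2025), 20.
Statement numbers refer to arXiv:2306.05824.

\bibitem{RS2} B.~Roos and R.~Seiringer.
Enhanced superconductivity at a corner for the linear BCS equation.
\emph{Forum Math. Sigma} 13 (2025), e71.

\bibitem{SB} A.~Samoilenka and E.~Babaev.
Boundary states with elevated critical temperatures in Bardeen--Cooper--Schrieffer
superconductors. \emph{Phys. Rev. B} 101 (2020), 134512.
\end{thebibliography}

\end{document}
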